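# Amoeba-absoluteness and measurability at all projective levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every $n\ge 2$, that $\Sigma^1_{n+1}$-Amoeba-absoluteness implies that all $\Sigma^1_n$-sets are Lebesgue measurable and have the Baire property. Brendle obtained the case $n=3$. It follows that projective Amoeba-absoluteness implies projective measurability, which answers a question of his. For the Baire property, Hechler-absoluteness suffices at every level.

## Introduction

The *Amoeba order* $\mathbb A$ consists of the open subsets of $2^\omega$ of measure less than $\frac12$, larger sets being stronger. The *Hechler order* $\mathbb D$ consists of the pairs $(s,f)$ where $f\in\omega^\omega$ is strictly increasing and $s$ is a finite initial segment of $f$. Here $(s,f)\le(t,g)$ iff $s\supseteq t$ and $f\ge g$ everywhere.

Write $M\prec_n N$ if the models $M\subseteq N$ agree on all $\Sigma^1_n$-sentences with parameters in $M$.

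**Definition** (Judah [Ju]). $V$ is *$\Sigma^1_n$-$\mathbb P$-absolute* if $V\prec_n V[G]$ for every $\mathbb P$-generic $G$.

Judah [Ju] proved that $\Sigma^1_3$-$\mathbb A$-absoluteness is equivalent to the measurability of all $\Sigma^1_2$-sets. Brendle [Br 1] proved that $\Sigma^1_4$-$\mathbb A$-absoluteness gives measurability and the Baire property for $\Sigma^1_3$-sets. His argument goes through the models $L[a]$ and Shoenfield's theorem, which ties it to that level. He asked whether Amoeba-absoluteness at all levels implies projective measurability [Br 1, Question 3]. He also asked whether $\Sigma^1_4$-absoluteness for Hechler or Amoeba-meager forcing gives the Baire property for $\Sigma^1_3$-sets [Br 1, Question 2].

The later general results known to us use additional hypotheses. Ikegami [Ik] analyses $\Sigma^1_4$-absoluteness for many forcings in the presence of sharps. Müller and Schlicht [MS] treat all levels. For proper idealized forcings, they show that $\Sigma^1_n$-uniformization modulo the ideal is equivalent to $\Sigma^1_{n+1}$-absoluteness *together with* regularity of $\Sigma^1_n$-sets. We derive regularity from absoluteness alone, in ZFC.

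**Main Theorem.** *Let $n\ge2$.*

(a) *$\Sigma^1_{n+1}$-$\mathbb A$-absoluteness implies that all $\Sigma^1_n$-sets are measurable and have the Baire property.*

(b) *$\Sigma^1_{n+1}$-$\mathbb D$-absoluteness implies that all $\Sigma^1_n$-sets have the Baire property.*

(c) *Either hypothesis implies that every uncountable $\Sigma^1_{n-1}$-set has a perfect subset.*

Together with Theorem 4, which covers Amoeba-meager forcing, this answers both questions positively. The choice of forcing matters. After adding $\omega_1$ Cohen or random reals to $L$, absoluteness for the respective forcing holds at all levels [Ju], but some $\Sigma^1_2$-set is not measurable. Also, for $n\ge3$ measurability does not imply the absoluteness in (a). Starting from a Mahlo cardinal, Friedman and Schrittesser [FS] obtained projective measurability with a $\Delta^1_3$-set lacking the Baire property.

In place of $L[a]$ we use a covering property: every new element of a $\Pi^1_n$-set lies in an analytic subset of it which is coded in the ground model. We derive this from $\Sigma^1_{n+2}$-absoluteness by induction on $n$ (Theorem 3 in § 2). The inductive step rests on a theorem about covering by countably many closed sets (Theorem 2). The properties of $\mathbb A$ and $\mathbb D$ needed for this are established in § 1.

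**Notation.** Pointclasses are boldface, and $\mu$ is Lebesgue measure. $N_s$ is the basic open set given by a finite sequence $s$, and $\le^*$ is eventual domination. We put $\Omega=P(\omega^{<\omega})$, a copy of $2^\omega$. For $e\in\Omega$, let $[e]$ be the closed set $\{x\in\omega^\omega:\forall l\ (x{\restriction}l\in e)\}$. A subset of $\Omega$ is *hereditary* if it is closed under taking subsets. Coded sets are reinterpreted in extensions unless we say otherwise.

Throughout, $\mathbb P$ is a ccc Souslin forcing, so its domain, order and incompatibility relation are analytic. We let $V_0=V$, and $V_{k+1}$ is a generic extension of $V_k$ by $\mathbb P^{V_k}$. Assertions about these models are meant for all choices of the generics. We assume that each step adds a dominating real and a Cohen real. This holds for $\mathbb D$, and hence for $\mathbb A$ and Amoeba-meager forcing, into which $\mathbb D$ embeds completely [Tr, § 6].

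We use two classical facts about such forcings.

- The ccc, and maximality of a countable antichain, are absolute. Consequently a $\mathbb P$-generic filter restricts to a generic filter over any inner model containing the code of $\mathbb P$. The same holds over a countable transitive model of enough of ZFC in which $\mathbb P$ is ccc [JS].
- Adding a Cohen real and then a dominating real makes the union of the meager Borel sets coded in $V$ meager [Tr]. So this union is meager in $V_2$.

**Earlier ideas used.** The strategy of moving a consequence of absoluteness into the extension, and confronting it there with the combinatorics of a single generic real, comes from [BJS, 2.6] and [Br 1]. Theorem 1 is inspired by the arguments about points in [CP], [BJS] and [Br 1, § 1]. Its function $g$ is modelled on Brendle's embedding of Cohen forcing into $\mathbb A$. The kernel argument in Theorem 2 is familiar from covering theorems for analytic sets such as Solecki's [So]. Lemmas 1 and 3 are standard (cf. [BJ], [BB]), and Lemma 6 is a variant of Judah's argument given in [Br 1, § 2].

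## § 1. The combinatorial ingredients

We begin with two observations valid for every $\mathbb P$ as above.

**(K)** *If $S$ is analytic and coded in $V_k$, then in $V_{k+1}$ it has a $\sigma$-compact subset containing $S\cap V_k$.*

Indeed, write a nonempty $S$ as a continuous image of $\omega^\omega$, and take the image of $\{z:z\le^*d\}$ for a real $d$ dominating $V_k$.

**(F)** *If $\dot Y$ names a closed subset of $2^\omega$, then $\{x:\exists q\ (q\Vdash x\in\dot Y)\}$ is analytic.*

To see this, fix for each $\sigma\in2^{<\omega}$ a maximal antichain $D_\sigma$ deciding whether $N_\sigma$ meets $\dot Y$. Then $q\Vdash x\in\dot Y$ iff, for every $l$, the condition $q$ is incompatible with each of the countably many members of $D_{x\restriction l}$ that give a negative answer.

Call an open set $W$ *absorbing* if, for every sequence $(Z_i)\in V$ of open sets with $\sum_i\mu(Z_i)<\infty$, almost all $Z_i$ are contained in $W$. By density, the union $U$ of an $\mathbb A$-generic filter is absorbing and has measure $\frac12$.

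**Lemma 1.** *Let $\mathbb P=\mathbb A$. The following hold in $V_1$.*

(i) *There are sets $S(j)\subseteq\omega$ with $|S(j)|\le2^j$ such that every $f\in\omega^\omega\cap V$ satisfies $f(j)\in S(j)$ for almost all $j$.*

(ii) *There are absorbing sets of arbitrarily small measure. In particular, the union of the null sets coded in $V$ is null.*

*Proof.* (i) For $j\ge1$ fix in $V$ independent clopen sets $Z_{j,m}$ $(m\in\omega)$ of measure $2^{-j}$. Put $S(j)=\{m:Z_{j,m}\subseteq U\}$ and $S(0)=\emptyset$. Since $1-(1-2^{-j})^{2^j}>\frac12$, we have $|S(j)|<2^j$. Given $f$, apply absorption to the sequence $(Z_{j,f(j)})_j$.

(ii) List in $V$ the clopen sets of measure at most $4^{-j}$ as $c_{j,m}$ $(m\in\omega)$. The set
$$W=\bigcup\{c_{j,m}:j\ge k,\ m\in S(j)\}$$
has measure at most $2^{-k+1}$. Given $(Z_i)$, split each $Z_i$ into disjoint clopen pieces, and list all the pieces in one sequence. A tail of this sequence can be cut into finite blocks such that the union of the $j$-th block is some $c_{j,f(j)}$. By (i), almost all pieces lie in $W$, and so do almost all $Z_i$. ∎

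Next we describe genericity in terms of a real $\dot u$, which lies in a Borel set $X\subseteq\omega^\omega$.

- For $\mathbb A$, identify an open set with the characteristic function of the family of its clopen subsets. Let $X$ consist of the open sets of measure at most $\frac12$, let $X_p=\{u\in X:p\subseteq u\}$, and let $\dot u$ name $U$.
- For $\mathbb D$, let $X$ consist of the strictly increasing functions, let $X_{(s,f)}=\{u\in X:s\subseteq u,\ u\ge f\}$, and let $\dot u$ name the Hechler real.

In both cases $X_p$ is Borel, $q\le p$ implies $X_q\subseteq X_p$, and $p\Vdash\dot u\in X_p$. A filter generic over $V_1$ gives the same real as its restriction to $V$. For $u\in X$ in any extension, put $G_u=\{p\in\mathbb P^V:u\in X_p\}$.

**Lemma 2.** *Let $\mathbb P$ be $\mathbb A$ or $\mathbb D$.*

(i) *If $G_u$ meets every maximal antichain of $V$, then it is a generic filter over $V$.*

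(ii) *Every $p\in\mathbb P^V$ has an extension $p^*\in\mathbb P^{V_1}$ with the following property in $V_2$. If $u\in X_{p^*}$ belongs to every open $O\subseteq\omega^\omega$ coded in $V$ such that $\Vdash\dot u\in O$ holds in $V$, then $G_u$ is generic over $V$.*

*Proof.* (i) $G_u$ is closed under weakening, so it meets all dense open sets of $V$. It remains to find a common extension in $G_u$ of two given members.

For $(s,f),(t,g)\in G_u\subseteq\mathbb D$, take $(s\cup t,\max(f,g))$. For $r,r'\in G_u\subseteq\mathbb A$, consider the conditions $q$ such that $q\supseteq r\cup r'$ or $\mu(q\cup r\cup r')>\frac12$. They form a dense open set: if $\mu(q\cup r\cup r')=\frac12$, adding a suitable small clopen set to $q$ increases this measure. A member of $G_u$ in this set satisfies the first alternative, because $\mu(u)\le\frac12$.

(ii) For $\mathbb A$, let $p^*=p\cup W$ with $W$ absorbing and small enough. For $\mathbb D$ and $p=(s,f)$, let $p^*=(s,f^*)\le p$ with $f^*$ dominating $V$. Let $u$ be as in the statement. List a given maximal antichain of $V$ as $(r_i)\in V$, with each member occurring infinitely often.

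For $\mathbb A$, choose in $V$ clopen sets $c_i\subseteq r_i$ with $\mu(r_i\setminus c_i)<2^{-i}$. There is $i_0$ such that $r_i\setminus c_i\subseteq W\subseteq u$ for all $i\ge i_0$. The requirement "$c_i\subseteq v$ for some $i\ge i_0$" on $v$ is open, and $\dot u$ is forced to satisfy it. So $u$ satisfies it, and some $r_i$ is in $G_u$.

For $\mathbb D$, write $r_i=(s_i,f_i)$. Choose $i_0$ such that $f^*(l)\ge\max_{i\le l}f_i(l)$ for all $l\ge i_0$. Argue in the same way with the open requirement "for some $i\ge i_0$, $s_i\subseteq v$ and $v(l)\ge f_i(l)$ for all $l<i$".

In both cases (i) now applies. ∎

The main result of this section provides a notion of thinness for compact sets. Countably many thin sets of $V_2$ cover all the old reals. Yet a thin set of $V_1$ meets no more old closed sets than some countable set does.

**Theorem 1.** *Let $\mathbb P$ be $\mathbb A$ or $\mathbb D$. There is a $\mathbb P$-name for a Borel family $\mathcal T$ of compact subsets of $2^\omega$ with these properties.*

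(i) *In $V_2$, countably many members of $\mathcal T$ cover $2^\omega\cap V$.*

(ii) *Let $\dot Z\in V$ name a member of $\mathcal T$. Then in $V_1$ there is a countable $Q\subseteq2^\omega$ meeting every closed set $F$ coded in $V$ for which some condition of $\mathbb P^V$ forces $F\cap\dot Z\ne\emptyset$.*

*Proof for $\mathbb A$.* Let $U_l$ be the union of the sets $N_\sigma\subseteq U$ with $\sigma\in2^l$. Let $g(j)$ be the least $l$ such that $\mu(U_l)>\frac12-2^{-j}$. Thus $g\in V_1$ is nondecreasing. For compact $Z$, put
$$Z\in\mathcal T\iff\forall j\ \ |\{x{\restriction}g(j):x\in Z\}|\le2^j .$$

For (i), apply Lemma 1(i) over $V_1$, coding finite sequences by integers. The sets
$$\{x\in N_\sigma:\forall j\ge i\ (x{\restriction}g(j)\in S(j))\}\qquad(i\in\omega,\ \sigma\in2^{g(i)})$$
belong to $\mathcal T$ and cover $2^\omega\cap V_1$.

For (ii), we first prove the following in $V$.

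$(\dagger)$ *Suppose that $\mu(q)<\frac12-2^{-j+1}$ and that $q$ forces $\dot Z$ to meet each of the closed sets $F_1,\dots,F_m$. Then some set of at most $2^j$ points meets every $F_i$.*

Fix $l$. Take a clopen set $c$ of measure $2^{-j+1}$ depending only on coordinates $\ge l$. Then $q\cup c$ is a condition. Since $c$ is independent of $U_l$, this condition forces
$$\tfrac12\ge\mu(U_l\cup c)=\mu(U_l)+(1-\mu(U_l))\,2^{-j+1}\ge\mu(U_l)+2^{-j}.$$
So it forces $g(j)>l$. Hence there are at most $2^j$ sequences of length $l$ such that each $F_i$ has an element extending one of them. This statement is absolute, so it holds in $V$. Extend these sequences to a tuple in $(2^\omega)^{2^j}$. Any accumulation point of these tuples, as $l\to\infty$, has a coordinate in each $F_i$. This proves $(\dagger)$.

Now work in $V_1$, and fix absorbing sets $W_k$ with $\mu(W_k)<2^{-k}$. Every $q\in\mathbb A^V$ is a disjoint union of clopen sets. Hence it is contained in one of the countably many conditions of the form $W=c\cup W_k$ with $c$ clopen.

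Fix such a $W$, and fix $j$ with $\mu(W)<\frac12-2^{-j+1}$. Let $\mathcal F_W$ be the family of closed sets $F$ coded in $V$ such that some $q\in\mathbb A^V$ with $q\subseteq W$ forces $F\cap\dot Z\neq\emptyset$ over $V$. A finite union of such conditions $q$ lies in $V$ and is contained in $W$. By $(\dagger)$, the compact sets
$$\{\bar x\in(2^\omega)^{2^j}:\text{some coordinate of }\bar x\text{ lies in }F\}\qquad(F\in\mathcal F_W)$$
have the finite intersection property. So one finite set meets all members of $\mathcal F_W$. Let $Q$ be the union of these finite sets over all $W$.

*Proof for $\mathbb D$.* Enumerate $2^{<\omega}$ without repetition as $(\sigma_m)$, and let $d\in V_1$ be the Hechler real. Let $\mathcal T$ consist of the compact subsets of the $G_\delta$-set
$$E=\{x:\sigma_{d(j)}\subseteq x\text{ for infinitely many }j\}.$$
By density $2^\omega\cap V\subseteq E$, so (i) follows from (K).

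For (ii) we use the rank lemma of Baumgartner–Dordal and Shelah, in the form given in [BJS, 1.1–1.2]. For every dense $I\subseteq\mathbb D$ there is an ordinal rank on the strictly increasing finite sequences with two properties:

- $t$ has rank $0$ iff $(t,f)\in I$ for some $f$;
- if $t$ has positive rank, then there are $m>|t|$ and strictly increasing $t_k\supseteq t$ $(k\in\omega)$, all of length $m$ and of smaller rank, with $t_k(|t|)\ge k$.

Work in $V$. Let $I_i$ be the set of conditions $(t,f)$ forcing $\dot Z\subseteq\bigcup_{i\le j<|t|}N_{\sigma_{t(j)}}$. It is dense because $\dot Z$ names a compact subset of $E$. For each $i$, and each $t$ of positive rank for $I_i$, fix $m$ and $(t_k)$ as above. For $|t|\le j<m$, the lengths of the sequences $\sigma_{t_k(j)}$ tend to infinity with $k$. Passing to a subsequence, we may assume that for each such $j$ they converge to a point of $2^\omega$. Let $Q$ be the countable set of all these limits.

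Suppose $F$ is closed and misses $Q$. Let $(s,f)$ be any condition, and put $i=|s|$. Consider the strictly increasing $t\supseteq s$ such that
$$t(j)\ge f(j)\quad\text{and}\quad N_{\sigma_{t(j)}}\cap F=\emptyset\qquad(i\le j<|t|).$$
Choose one of least rank for $I_i$. Its rank is $0$, since otherwise $t_k$ would also qualify for large $k$. So some $(t,f')$ belongs to $I_i$. This condition is compatible with $(s,f)$ and forces $F\cap\dot Z=\emptyset$. Hence no condition forces $F\cap\dot Z\ne\emptyset$. ∎

## § 2. The projective argument

We first show that absoluteness for one step gives information about all the $V_k$. A name for an element of $\omega^\omega$ is taken to be a sequence of maximal antichains $D_l$, with an integer attached to each member of each $D_l$. Such a name is coded by a real. Being a code is the conjunction of a $\Sigma^1_1$- and a $\Pi^1_1$-statement.

**Lemma 3.** *Let $m\ge2$ and let $\theta$ be $\Pi^1_m$. The relation $p\Vdash\theta(\tau,a)$ between conditions $p$, names $\tau$ and reals $a$ is $\Pi^1_m$, with the same definition in every $V_k$.*

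*Proof.* Let $m=2$. Then $p\not\Vdash\theta(\tau,a)$ iff there is a countable transitive model of a fixed large finite part of ZFC, containing the relevant reals, in which $\mathbb P$ is ccc and some $q\le p$ forces $\neg\theta(\tau,a)$. One direction is reflection. For the other, a generic filter containing $q$ restricts to a generic filter over the model, and $\Sigma^1_2$-statements are upward absolute. The existence of such a model is $\Sigma^1_2$.

For the inductive step, $p\Vdash\forall x\,\neg\theta(x,\tau,a)$ iff there are no name $\sigma$ and no $q\le p$ with $q\Vdash\theta(\sigma,\tau,a)$. ∎

**Lemma 4.** *Let $m\ge3$ and let $V$ be $\Sigma^1_m$-$\mathbb P$-absolute.*

(i) *Every $\Pi^1_m$-sentence with parameters in $V$ which holds in $V$ holds in all $V_k$.*

(ii) *$V_j\prec_{m-1}V_k$ whenever $j\le k$.*

*Proof.* (i) Use induction on $k$, for all sentences at once. If $\theta$ holds in $V$, then so does "every condition forces $\theta$". This sentence is again $\Pi^1_m$, so it holds in $V_k$. Thus $\theta$ holds in $V_{k+1}$.

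(ii) For a $\Pi^1_{m-1}$-formula $\theta$, apply (i) to the $\Pi^1_m$-sentence
$$\forall a\,\forall p\in\mathbb P\ \big(\theta(a)\leftrightarrow p\Vdash\theta(a)\big).\qquad∎$$

We abbreviate $\forall y\in B\ \theta(y)$ by $B\subseteq\theta$.

**Definition.** For $n\ge1$, $\mathrm{Cov}_n$ is the following statement. Whenever $\theta$ is $\Pi^1_n$ with parameters in $V$ and $V_1\models\theta(y)$, the real $y$ belongs to an analytic set $B$ coded in $V$ such that $V\models B\subseteq\theta$.

By density, $\mathrm{Cov}_n$ says that for all such $\theta$ and all $p,\tau$,
$$p\Vdash\theta(\tau)\ \Longrightarrow\ \text{there is an analytic }B\subseteq\theta\text{ with }p\not\Vdash\tau\notin B.\tag{$*$}$$
Let $n\ge2$. By Lemma 3, the conclusion of $(*)$ is $\Sigma^1_{n+1}$. Using a universal formula, $\mathrm{Cov}_n$ is therefore a $\Pi^1_{n+2}$-sentence.

The statement $\mathrm{Cov}_1$ is a theorem of ZFC. A coanalytic set is the union of its $\omega_1$ Borel constituents, these are coded in the ground model, and $\omega_1$ is preserved.

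**Lemma 5.** *Let $n\ge1$. Assume $\Sigma^1_{n+2}$-$\mathbb P$-absoluteness and $\mathrm{Cov}_n$.*

(i) *Let $j\le k$, let $\theta$ be $\Pi^1_n$ with parameters in $V_j$, and suppose $V_k\models\theta(y)$. Then $y$ lies in an analytic set $B$ coded in $V_j$ such that $B\subseteq\theta$ holds in $V_j$ and in all later models.*

(ii) *If $N$ is a transitive model of ZFC and $V\subseteq N\subseteq V_k$, then $N\prec_{n+1}V_k$.*

*Proof.* (i) By Lemma 4 and the preceding remarks, every $V_k$ satisfies $\mathrm{Cov}_n$, and the $\Pi^1_n$-statement $B\subseteq\theta$ persists to later models. We use induction on $k\ge j$, for all $\theta$ at once. For $k=j$ take $B=\{y\}$.

Let $(B_b)_{b\in\omega^\omega}$ be the sections of a universal analytic set. If $V_{k+1}\models\theta(y)$, then $\mathrm{Cov}_n$ in $V_k$ gives $b\in V_k$ with $y\in B_b\subseteq\theta$. The statement $B_b\subseteq\theta$ is $\Pi^1_n$ in $b$. By induction, $b$ lies in an analytic set $B'$ coded in $V_j$ all of whose members $b'$ satisfy $B_{b'}\subseteq\theta$. Take $B=\bigcup_{b'\in B'}B_{b'}$.

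(ii) Suppose $x\in N$ and $V_k\models\theta(x,z)$, where $\theta$ is $\Pi^1_n$ without parameters. By (i), the pair $(x,z)$ lies in an analytic $B\subseteq\theta$ coded in $V$. By $\Sigma^1_1$-absoluteness there is $z'\in N$ with $(x,z')\in B$, and then $V_k\models\theta(x,z')$. The Tarski–Vaught argument now gives $N\prec_{n+1}V_k$. ∎

**Lemma 6.** *Let $n\ge2$. Assume $\Sigma^1_{n+1}$-$\mathbb P$-absoluteness and $\mathrm{Cov}_{n-1}$. Then all $\Sigma^1_n$-sets have the Baire property. If $\mathbb P=\mathbb A$, they are also measurable.*

*Proof.* Let $A$ be $\Sigma^1_n$, and let $\mathcal I$ be the meager or the null ideal, as appropriate. In $V$, choose a Borel set $B_0\subseteq A$ such that all Borel subsets of $A\setminus B_0$ are in $\mathcal I$. Analytic sets are measurable and have the Baire property. So for every analytic $B\subseteq A$, the set $B\setminus B_0$ is contained in a Borel member of $\mathcal I$. This inclusion persists to $V_2$.

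Apply Lemma 5(i) to a $\Pi^1_{n-1}$-set projecting onto $A$. It shows that in $V_2$ the set $A$ is the union of these ground model sets $B$. Thus in $V_2$ the set $A\setminus B_0$ is covered by the Borel members of $\mathcal I$ coded in $V$. By Truss's theorem or Lemma 1(ii), it belongs to $\mathcal I$.

The statement $A\setminus B_0\in\mathcal I$ is $\Sigma^1_{n+1}$. By Lemma 4(i) it holds in $V$. ∎

It remains to obtain $\mathrm{Cov}_n$ from absoluteness. We state the results first.

**Theorem 2.** *Let $\mathbb P$ be $\mathbb A$ or $\mathbb D$, and let $n\ge2$. Assume $\Sigma^1_{n+2}$-$\mathbb P$-absoluteness and $\mathrm{Cov}_{n-1}$. In $V_j$, let $A\subseteq\omega^\omega$ be $\Sigma^1_n$, and let $\mathcal K\subseteq\Omega$ be hereditary and $\Pi^1_1$. Suppose that*
$$V_{j+1}\models A\subseteq\bigcup\{[e]:e\in\mathcal K\cap V_j\}.$$
*Then in $V_j$ countably many sets $[e]$ with $e\in\mathcal K$ cover $A$.*

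**Theorem 3.** *Let $\mathbb P$ be $\mathbb A$ or $\mathbb D$, and let $n\ge1$. Then $\Sigma^1_{n+2}$-$\mathbb P$-absoluteness implies $\mathrm{Cov}_n$.*

**Corollary.** *Let $\mathbb P$ be $\mathbb A$ or $\mathbb D$.*

(i) *Let $n\ge2$ and let $V$ be $\Sigma^1_{n+1}$-$\mathbb P$-absolute. Then $V\prec_{n+1}N\prec_nV_1$ for every intermediate model $N$ of ZFC. Thus $V$ is $\Sigma^1_n$-$\mathbb P$-correct in the sense of [Ju], and it is $\Sigma^1_{n+1}$-absolute for every complete subforcing of $\mathbb P$.*

(ii) *$V$ is $\Sigma^1_n$-$\mathbb P$-absolute for all $n$ iff $\mathrm{Cov}_n$ holds for all $n$.*

Part (i) extends [Br 1, Corollary 3] to all levels.

*Proof of Theorem 2.* We use the absoluteness and covering hypotheses only through the relations $V_i\prec_{n+1}V_k$ and through Lemma 5(i) for $\Pi^1_{n-1}$-formulas. Both remain available when the sequence of models is started at $V_j$. So assume $j=0$. We may also assume $A\neq\emptyset$.

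Write $A=\{x:\exists z\ \theta(x,z)\}$ with $\theta$ in $\Pi^1_{n-1}$. A *witness* is a continuous map $h=(h_0,h_1):\omega^\omega\to(\omega^\omega)^2$ such that $\theta(h(y))$ holds for all $y$. Being a code of a witness is $\Pi^1_{n-1}$, so a witness remains one in later models. For $s\in\omega^{<\omega}$ put
$$e(h,s)=\{h_0(y){\restriction}l:y\in N_s,\ l\in\omega\}.$$
It suffices here to use the eventually zero $y$, so $e(h,s)$ is computed arithmetically from a code of $h$. Note that $e(h,s)\subseteq e$ iff $h_0[N_s]\subseteq[e]$.

Call $\mathcal S\subseteq\Omega$ *adequate* if for every witness $h$ there are $s$ and $e\in\mathcal S$ with $e(h,s)\subseteq e$. For $\sigma$-compact $\mathcal S$, adequacy is a $\Pi^1_n$-property of the code.

**Claim.** *Let $\mathcal S\in V$ be a subset of $\Omega$, regarded as a fixed set and not reinterpreted.*

(a) *If $A\subseteq\bigcup_{e\in\mathcal S}[e]$ holds in $V_{k+1}$, then $\mathcal S$ is adequate in $V_k$.*

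(b) *If $\mathcal S$ is adequate in $V$, then $A\subseteq\bigcup_{e\in\mathcal S}[e]$ holds in every $V_k$. Hence $\mathcal S$ is adequate in every $V_k$.*

For (a), let $h\in V_k$ be a witness, and let $y\in V_{k+1}$ be Cohen over $V_k$. Then $h_0(y)\in[e]$ for some $e\in\mathcal S$. The preimage of $[e]$ under $h_0$ is closed, is coded in $V_k$, and contains $y$. So it contains some $N_s$.

For (b), let $h$ be a witness in $V$, and work in $V$. Let $O$ be the union of those $N_s$ for which $h_0[N_s]$ is covered by countably many $[e]$ with $e\in\mathcal S$. Then $h_0[O]$ has such a cover too.

Suppose that $F=\omega^\omega\setminus O$ is nonempty, and take a continuous open surjection $\rho:\omega^\omega\to F$. Adequacy, applied to the witness $h\circ\rho$, gives $e\in\mathcal S$ and $t$ such that $F\cap N_t\neq\emptyset$ and $h_0[F\cap N_t]\subseteq[e]$. But then $N_t\subseteq O$, a contradiction.

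So the range of $h_0$ has a countable cover from $\mathcal S$. This is a $\Pi^1_1$-fact about the cover, so it persists to $V_k$. Every nonempty analytic set is a continuous image of $\omega^\omega$. By Lemma 5(i), each element of $A$ in $V_k$ therefore lies in the range of $h_0$ for some witness $h\in V$. The Claim follows.

By the hypothesis and the Claim, $\mathcal K\cap V$ is adequate in every $V_k$. We replace it successively by an analytic, a $\sigma$-compact and a countable family.

*Step 1. In $V$, the family $\mathcal K$ has an adequate analytic subset.*

Let $R\subseteq\Omega\times\omega^\omega$ be closed, with projection $\Omega\setminus\mathcal K$. Close $R$ upwards under inclusion in the first coordinate. It stays closed because $\Omega$ is compact, and its projection is unchanged because $\mathcal K$ is hereditary. Let $d\in V_1$ dominate $V$, and put
$$H=\{e:\text{there is no }z\le^*d\text{ with }(e,z)\in R\}.$$
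This is a hereditary $G_\delta$-set coded in $V_1$. Moreover $H\cap V=\mathcal K\cap V$, by $\Pi^1_1$-absoluteness and the choice of $d$.

By (K), in $V_2$ the set $H$ has a $\sigma$-compact subset containing $\mathcal K\cap V$. So $V_2$ satisfies the $\Sigma^1_{n+1}$-sentence "$H$ has an adequate $\sigma$-compact subset". Hence so does $V_1$. Choose names $\dot Y_i\in V$ for compact subsets of $H$ with adequate union. Taking downward closures, we may assume that they name hereditary sets. In $V$ let
$$\mathcal S_1=\{e:\exists i\,\exists q\ (q\Vdash e\in\dot Y_i)\}.$$
This set is analytic by (F). It is contained in $\mathcal K$ because $H\cap V\subseteq\mathcal K$. If $h\in V$ is a witness, then in $V_1$ some $e(h,s)$ belongs to some $Y_i$. Since $e(h,s)\in V$, it belongs to $\mathcal S_1$. Thus $\mathcal S_1$ is adequate in $V$.

*Step 2. In $V$, the family $\mathcal K$ has an adequate $\sigma$-compact subset.*

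Reinterpret the analytic set $\mathcal S_1$ in $V_1$. It is still contained in $\mathcal K$. By (K), it has a $\sigma$-compact subset containing all its ground model points. By the Claim, this subset is adequate in $V_1$. The assertion of Step 2 is $\Sigma^1_{n+1}$, so it passes from $V_1$ to $V$.

Fix in $V$ compact sets $C_m\subseteq\mathcal K$ with adequate union.

*Step 3. The countable cover.*

Apply Theorem 1, identifying $\Omega$ with $2^\omega$. By the Claim, $V\cap\bigcup_mC_m$ is adequate in $V_2$. By Theorem 1(i), $V_2$ therefore satisfies
$$\text{there are }Z_i\in\mathcal T\ (i\in\omega)\text{ such that }\bigcup_{i,m}(Z_i\cap C_m)\text{ is adequate}.$$
This is a $\Sigma^1_{n+1}$-sentence with parameters in $V_1$, so it holds in $V_1$. Fix names $\dot Z_i\in V$ for such sets.

For $e\in\Omega\cap V$, let $F_{e,m}$ be the closed set $\{e'\in C_m:e\subseteq e'\}$. In $V$ put
$$\mathcal S_2=\{e:\exists i,m\ \exists q\ (q\Vdash F_{e,m}\cap\dot Z_i\ne\emptyset)\}.$$
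If $h\in V$ is a witness, then in $V_1$ some $e(h,s)$ is contained in a member of some $Z_i\cap C_m$. So $e(h,s)\in\mathcal S_2$. Thus $\mathcal S_2$ is adequate in $V$, and by the Claim $A\subseteq\bigcup_{e\in\mathcal S_2}[e]$ holds in $V_1$.

Apply Theorem 1(ii) to each $\dot Z_i$. Let $Q\in V_1$ be the union of the resulting countable sets, intersected with $\bigcup_mC_m$. Then $Q\subseteq\mathcal K$, and every member of $\mathcal S_2$ is contained in a member of $Q$. So in $V_1$ countably many sets $[e]$ with $e\in\mathcal K$ cover $A$. This statement is $\Sigma^1_{n+1}$, and hence holds in $V$. ∎

*Proof of Theorem 3.* We use induction on $n$. We know $\mathrm{Cov}_1$, so let $n\ge2$ and assume $\mathrm{Cov}_{n-1}$. Let $\theta$ be $\Pi^1_n$, and suppose $p\Vdash\theta(\tau)$ in $V$. The conclusion of $(*)$ is $\Sigma^1_{n+1}$, so it suffices to verify it in $V_1$.

Let $D_l$ be the antichains of $\tau$, each with a fixed enumeration. For $u\in X$ such that $G_u$ meets every $D_l$, let $f(u)(l)$ be the integer attached to the first member of $D_l\cap G_u$. Then $f$ is a Borel function with Borel domain. If $G_u$ is generic over $V$, then $f(u)=\tau[G_u]$.

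In $V_1$, take $p^*\le p$ from Lemma 2 and define
$$Y=X_{p^*}\cap\operatorname{dom}f,\qquad A=\{u\in Y:\neg\theta(f(u))\},\qquad\mathcal K=\{e:\ \Vdash\dot u\notin[e]\}.$$
The set $A$ is $\Sigma^1_n$. The family $\mathcal K$ is hereditary. It is $\Pi^1_1$ by (F), applied to a name for the closed set $\{e:\dot u\in[e]\}$.

We check the hypothesis of Theorem 2 for $j=1$. Suppose that in $V_2$ a real $u\in Y$ avoids every $[e]$ with $e\in\mathcal K\cap V_1$. Let $O$ be an open set coded in $V$ and forced over $V$ to contain $\dot u$. Generics over $V_1$ restrict to generics over $V$, so the tree of the complement of $O$ is in $\mathcal K$. Thus $u\in O$.

By Lemma 2, $G_u$ is generic over $V$, and it contains $p$. Therefore $V[G_u]\models\theta(f(u))$. Lemma 5(ii), applied with $n-1$, gives $V[G_u]\prec_nV_2$. Hence $u\notin A$, as required.

Theorem 2 now gives, in $V_1$, sets $e_i\in\mathcal K$ with $A\subseteq\bigcup_i[e_i]$. So the analytic set
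$$B=f\Big[\,Y\setminus\bigcup_i[e_i]\,\Big]$$
satisfies $B\subseteq\theta$ in $V_1$.

Let $G\ni p^*$ be generic over $V_1$, with generic real $u$. Then $u\in X_{p^*}\setminus\bigcup_i[e_i]$. Also $G_u\supseteq G\cap V$, so $G_u=G\cap V$ by Lemma 2(i) and the maximality of generic filters. Hence $\tau[G]=f(u)\in B$. Thus $p$ does not force $\tau\notin B$ over $V_1$, and the conclusion of $(*)$ holds there. ∎

*Proof of the Main Theorem.* Theorem 3 gives $\mathrm{Cov}_{n-1}$, so (a) and (b) follow from Lemma 6.

Part (c) is classical for $n=2$. Let $n\ge3$, and let $A$ be a $\Sigma^1_{n-1}$-set with no perfect subset. Its analytic subsets are countable, so they gain no new elements in $V_1$. By $\mathrm{Cov}_{n-2}$, all elements of $A$ in $V_1$ lie in $V$. Apply Theorem 2 with $n-1$ in place of $n$, letting $\mathcal K$ be the family of subsets of $\omega^{<\omega}$ linearly ordered by extension. Each $[e]$ with $e\in\mathcal K$ has at most one point, so $A$ is countable. ∎

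*Proof of the Corollary.* (i) Theorem 3 and Lemma 5(ii) give $N\prec_nV_1$. Together with $V\prec_{n+1}V_1$, this yields $V\prec_{n+1}N$.

(ii) One direction is Theorem 3. Conversely, nonemptiness of analytic sets is absolute, so $\mathrm{Cov}_n$ implies that $\Sigma^1_{n+1}$-sentences pass from $V_1$ to $V$. If this holds for all $n$, it applies to every projective sentence and to its negation. ∎

At the fourth level the special properties of $\mathbb A$ and $\mathbb D$ can be avoided. The next result includes Amoeba-meager forcing, and it generalizes [BJS, 2.6] and [Br 1, Theorem 4]. Functions built from a dominating real and well-founded trees were used for another purpose in [Br 2, § 3].

**Theorem 4.** *Let $\mathbb P$ be any ccc Souslin forcing which adds a dominating real and a Cohen real over each $V_k$. Then $\Sigma^1_4$-$\mathbb P$-absoluteness implies that $\omega_1^{L[a]}<\omega_1$ for every real $a$, and that all $\Sigma^1_3$-sets have the Baire property.*

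*Proof.* Fix a real $a\in V$ and a name for a dominating real $d\in V_1$. The $\Sigma^1_3$-sentence "$\omega^\omega\cap L[a,d]$ is $\le^*$-bounded" holds in $V_2$. By Lemma 4(ii) it holds in $V_1$. Let $\dot b\in V$ name a bound.

For a tree $T$ on $\omega$, put
$$T_m=\{t\in T:t(i)\le d(i)+m\text{ for all }i<|t|\}.$$
In $V$, let $\mathcal W$ be the set of trees $T$ for which there are $q$ and $m_0$ with
$$q\Vdash\text{for all }m\ge m_0,\ T_m\text{ has no node of length }\dot b(m).$$
By (F), $\mathcal W$ is analytic. Its members are well-founded, since a branch of $T$ in $V$ would be a branch of $T_m$ for all large $m$.

Conversely, let $T\in L[a]$ be well-founded. Each $T_m$ is finite by König's lemma. The function sending $m$ to the first empty level of $T_m$ lies in $L[a,d]$, so $T\in\mathcal W$. By $\Sigma^1_1$-boundedness, the ranks of these trees are bounded below $\omega_1$. Hence $\omega_1^{L[a]}<\omega_1$.

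As $a$ was arbitrary, $\omega_1$ is inaccessible in every $L[a]$. We deduce $\mathrm{Cov}_2$. Suppose $p\Vdash\theta(\tau)$ with $\theta$ in $\Pi^1_2$, and let $a$ code $\mathbb P$, $p$, $\tau$ and the parameters. By Shoenfield's theorem and restriction of generics, $p$ forces $\theta(\tau)$ over $L[a]$ as well. Only countably many subsets of $\mathbb P^{L[a]}$ lie in $L[a]$, so
$$B=\{\tau[G]:G\text{ is generic over }L[a]\text{ and }p\in G\}$$
is analytic. Shoenfield's theorem gives $B\subseteq\theta$, and restriction of generics gives $p\Vdash\tau\in B$. So $(*)$ holds. Now apply Lemma 6 with $n=3$. ∎

**Questions.**

1) *Does Hechler-absoluteness at all projective levels imply projective measurability?*

2) *Does Amoeba-absoluteness at all projective levels imply the same for every ccc Souslin forcing?*

3) *Does Theorem 3 hold for every forcing as in Theorem 4?*
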